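\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{On global continuation of pressureless Lagrangian flows\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Until they cross, the characteristics of a Hamilton--Jacobi equation move as particles of a pressureless gas. The known dynamics inside shocks continues their trajectories but does not conserve momentum. We ask whether some continuation obeys the conservation laws, that is, whether the pressureless Euler system has global weak solutions in several dimensions.

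We prove that it does, in every dimension, for every uniformly convex Hamiltonian with bounded Hessian, and for all data of finite mass and energy. The solution can be chosen to conserve energy locally. It can also be chosen to satisfy the local entropy inequalities for all entropies whose Hessians lie between two given positive constants. For the quadratic Hamiltonian we show in addition that every measure-valued solution with bounded support and bounded velocities, which conserves or dissipates energy locally, is a limit of weak solutions of the same kind with exactly the same initial data. The solutions are neither sticky nor unique.

\medskip\noindent
\textbf{Keywords:} Hamilton--Jacobi equation, pressureless Euler system, weak solutions, local energy inequality, Lagrangian action.

\noindent
\textbf{MSC:} 35Q31, 35L65, 35D30, 35F21.
\end{abstract}

\section{Introduction}

\subsection{The Hamilton--Jacobi equation and the pressureless gas}

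A smooth solution of the Hamilton--Jacobi equation
\[
  \partial_t\phi+H(\nabla\phi)=0,\qquad x\in\R^d,
\]
with a convex Hamiltonian describes a flow of free particles. Each particle keeps its momentum $p=\nabla\phi$ and moves with the velocity $v=\nabla H(p)$. If the particles carry a mass distribution $\rho$, then mass and momentum are conserved,
\begin{equation}\label{eq:euler}
  \partial_t\rho+\nabla\cdot(\rho v)=0,\qquad
  \partial_t(\rho p)+\nabla\cdot(\rho\,p\otimes v)=0,
\end{equation}
and so is energy:
\begin{equation}\label{eq:energy}
  \partial_t\bigl(\rho H(p)\bigr)+\nabla\cdot\bigl(\rho H(p)\,v\bigr)=0.
\end{equation}
For $H(p)=|p|^2/2$ these are the Euler equations of a gas without pressure. They underlie Zeldovich's model of the formation of large-scale structure \cite{Z,GSS}.

In general the trajectories cross after a finite time. If they are allowed to pass through each other, several velocities coexist at one point and \eqref{eq:euler} fails. The basic question is whether the motion can be continued for all time as a weak solution of \eqref{eq:euler}, with a measure for $\rho$, one velocity at each point, and no creation of energy. For $d=1$ the answer has long been known. For $d\ge2$ and general data the question has, to our knowledge, remained open, even with no condition on the energy.

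We answer it positively. Theorem~\ref{thm:existence} gives a global weak solution of \eqref{eq:euler} and \eqref{eq:energy} for all data of finite mass and energy, in any dimension. It also gives a solution that dissipates a large family of convex entropies at once. Theorem~\ref{thm:density} describes, for quadratic $H$, how large the set of solutions is. Every multistream solution with bounded support and velocities can be approximated by true weak solutions, with no change of the initial data and no loss of the local energy balance.

\subsection{Dynamics inside shocks and extremals of the action}

One continuation of the trajectories is well developed. It takes the viscosity solution $\phi$ and lets particles move inside its shocks with an effective velocity. For quadratic $H$, Bogaevsky \cite{Bog} identified this velocity as the centre of the smallest ball that contains the velocities meeting at the point. Khanin and Sobolevski \cite{KS} derived its analogue for a general convex Hamiltonian from the vanishing viscosity limit. Cannarsa, Cheng, Hong and Wang \cite{CCHW} characterized the resulting trajectories as curves of maximal slope; see \cite{CH} for a recent survey.

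Khanin and Sobolevski end their paper with a question of Khesin. Before the first shock the flow minimizes the action of a transport problem \cite{KM}. Is it afterwards an extremal, of saddle type, of some such problem? The natural candidate is the action $\iint L(v)\,\diff\rho\,\diff t$ of \cite{BB}, where $L$ is the Legendre conjugate of $H$. Deform all trajectories by the map $x\mapsto x+\eps\zeta(t,x)$. The first variation of the action is
\[
  \iint p\cdot(\partial_t\zeta+v\cdot\nabla\zeta)\,\diff\rho\,\diff t .
\]
Thus extremals with respect to deformations of space are exactly the weak solutions of \eqref{eq:euler}. Deformations of time lead in the same way to \eqref{eq:energy}.

The flow inside shocks is not such an extremal. Its failure to conserve momentum is familiar in the physics literature \cite{BK,GSS}, and it occurs even for a uniform initial density. Let $d=2$ and $H=|p|^2/2$. Take $\phi=\min_i v_i\cdot x-t/2$, where the unit vectors $v_1,v_2,v_3$ are the vertices of an acute triangle. Let $\alpha_i$ be its angles and $n_i$ the outer normals to the opposite sides. The shock consists of three fixed rays. The $i$th ray has line density $2t\sin\alpha_i$, and its particles move towards the origin with velocity $n_i\cos\alpha_i$. The cluster at the origin stays at rest, although it receives momentum at the rate
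\[
  2t\sum_i n_i\sin\alpha_i\cos^2\alpha_i .
\]
Up to a factor, the only linear relation between the normals is $\sum_i n_i\sin\alpha_i=0$. So this rate is not zero unless the triangle is equilateral.

For this action, then, the question becomes whether the classical flow has any extremal continuation. This is the existence problem stated above, and Theorem~\ref{thm:existence} shows that it always has one.

\subsection{Earlier work on existence}

In one dimension, global solutions for quadratic $H$ are obtained by letting colliding particles stick together \cite{ERS,BG,NS}. Bouchut \cite{Bou} introduced the entropy inequalities used below and observed that they do not imply uniqueness.

Sever \cite{Sev} proposed an extension of the sticky construction to several dimensions. Bressan and Nguyen \cite{BN} then found data, with smooth density and continuous velocity, for which no sticky solution exists even for a short time. The closest positive results known to us are of two kinds. Cavalletti, Sedjro and Westdickenberg \cite{CSW} obtained measure-valued solutions for general data. Bianchini and Daneri \cite{BD} constructed a compact class of generalized dissipative solutions, in which several velocities may coexist at a point. They also proved that for a comeager set of data, in the weak topology, the trajectories never meet, so that free motion is a solution.

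Our results are in the spirit of the flexibility theorems for the incompressible Euler equations \cite{DS,W,SW}. In particular, Theorem~\ref{thm:density} is a counterpart of the theorem of Sz\'ekelyhidi and Wiedemann \cite{SW} on the generation of measure-valued solutions. The idea of removing an unwanted force by an infinite cascade of corrections goes back to Shnirelman \cite{Sh1}, who also used colliding particles to construct dissipative flows \cite{Sh2}. We do not use convex integration. The proofs are self-contained and rely on the linearity of the conservation laws in phase space.

\subsection{Outline of the paper}

In Section~\ref{sec:multi} we define multistream flows and the set where their streams overlap. A flow carried by countably many straight lines turns out to have only one stream. We therefore look for solutions in the form of countable networks of point masses.

Replacing a flow by a network creates errors at the nodes, which can be made as small as we wish. In Section~\ref{sec:networks} we show how to remove them. Where two streams overlap, an inelastic collision can release energy. A small part of this energy launches light particles, which travel to the faulty nodes and restore the balance there. Thus the overlap, which is the obstacle to existence, also supplies the means to remove it.

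Sections~\ref{sec:existence} and~\ref{sec:density} contain the two theorems. The last section lists open problems.

\section{Multistream flows and their overlap sets}\label{sec:multi}

\subsection{Weak solutions and multistream flows}

For $K\ge1$ let $\cS_K$ be the class of functions $S\in C^2(\R^d)$ with
\[
  S(0)=0,\qquad \nabla S(0)=0,\qquad K^{-1}I\le\nabla^2S\le KI .
\]
We assume that $H\in\cS_K$. The first two conditions are a normalization, since subtracting an affine function from $H$ amounts to passing to a moving frame. The constant $K$ may be increased at will. The map $v(p)=\nabla H(p)$ and its inverse are Lipschitz with constant $K$. A \emph{world line} with momentum $q$ is a line $x=x_0+tv(q)$ in spacetime.

The initial data are a probability measure $\rho_0$ on $\R^d$ and a vector field $p_0\in L^2(\rho_0)$. Let $f_0$ be the image of $\rho_0$ under $x\mapsto(x,p_0(x))$.

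Consider Borel families $f=(f_t)_{t>0}$ of nonnegative measures in the variables $(x,p)$. We always require that $\int(1+|p|^2)\,\diff f_t$ be essentially bounded and that $|p|^3$ be integrable with respect to $f_t\,\diff t$ over bounded sets of $(t,x)$. For a continuous function $\psi(p)$ of at most quadratic growth, define the \emph{production} of $\psi$ by
\begin{equation}\label{eq:production}
  \langle D_\psi,\zeta\rangle
  =-\int_0^\infty\!\!\int\bigl(\partial_t\zeta+v(p)\cdot\nabla\zeta\bigr)\psi(p)\,\diff f_t\,\diff t
   -\int\zeta(0,x)\psi(p)\,\diff f_0 ,
\end{equation}
where $\zeta\in C^1_c([0,\infty)\times\R^d)$.

\begin{definition}
The family $f$ is a \emph{multistream flow} if $D_1=0$ and $D_p=0$. It is \emph{conservative} if also $D_H=0$. Given a family $\cS\subset\cS_K$ that contains $H$, the flow is \emph{$\cS$-dissipative} if $D_S\le0$ for all $S\in\cS$. A multistream flow is a \emph{weak solution} if $f_t=\rho_t(\diff x)\,\delta_{p(t,x)}(\diff p)$ for almost all $t$.
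\end{definition}

The last notion is the usual one of a distributional solution of \eqref{eq:euler} with data $(\rho_0,p_0)$. The condition $D_H\le0$ is the local energy inequality.

The simplest multistream flow is the \emph{free flow}, in which the particle $a=(x,p)$, distributed according to $f_0$, follows the line $X_t(a)=x+tv(p)$. All its productions vanish. The cubic moment is locally integrable because a particle with large momentum spends a time $O(1/|p|)$ in any given ball.

\subsection{The overlap set}

For a measure $\mu$ in momentum space write $\mu(\psi)=\int\psi\,\diff\mu$. If $\mu\ge0$, put
\[
  \Var\mu=\min_{q\in\R^d}\mu\bigl(|p-q|^2\bigr).
\]
This quantity is invariant under translations and homogeneous of degree one in $\mu$. As a minimum of linear functionals it is superadditive, for integrals of measures as well as for sums. Minkowski's inequality gives the following stability property.
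\begin{itemize}
\item[(V)] If measures $\mu_y$ have total mass at most $1$ and all momenta are displaced by at most $\delta$, then $(\sum_y\Var\mu_y)^{1/2}$ changes by at most $\delta$.
\end{itemize}

Disintegrate a multistream flow as $f_t=\rho_t(\diff x)\,\pi_{t,x}(\diff p)$ and define
\[
  \theta=(\Var\pi_{t,x})\,\rho_t(\diff x)\,\diff t .
\]
The support $Z\subset[0,\infty)\times\R^d$ of $\theta$ is the \emph{overlap set}, and $T=\inf\{t:(t,x)\in Z\}$ is the \emph{first overlap time}. The flow is a weak solution exactly when $Z$ is empty.

The next lemma is a standard tangency property of divergence-free measures.

\begin{lemma}\label{lem:lines}
For any multistream flow, the measure $\theta$ vanishes on every world line. In particular, a multistream flow that has a single stream outside a countable union of world lines is a weak solution.
\end{lemma}

\begin{proof}
Let the line have momentum $q$, and put $y=x-x_0-tv(q)$. Choose $\chi\in C^1_c(0,\infty)$ and a smooth compactly supported function $\varphi$ equal to $1$ near the origin. Test the equation $D_{p-q}=0$ with the vector function $\chi(t)\,y\,\varphi(y/\eps)$. As $\eps\to0$, the terms in which $\chi$ or $\varphi$ is differentiated tend to zero by dominated convergence. What remains is
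\[
  \iint\chi(t)\,\mathbf 1_{\{y=0\}}\,\bigl(v(p)-v(q)\bigr)\cdot(p-q)\,\diff f_t\,\diff t=0 .
\]
By strict convexity of $H$, we have $p=q$ almost everywhere on the line.
\end{proof}

Suppose that $Z$ is not empty. For a speed $\Lambda\in(0,\infty]$ consider the open set
\[
  \Omega_\Lambda=\bigcup_{(s,y)\in Z}\{(t,x):t>s,\ |x-y|<\Lambda(t-s)\}.
\]
In particular $\Omega_\infty=\{t>T\}$. Every point of $\Omega_\Lambda$ can be reached from the overlap set in two different directions. We need this in a locally uniform form.

\begin{lemma}\label{lem:cover}
There are open sets $W_j$, $j\ge1$, covering $\Omega_\Lambda$, relatively open sets $O_j^+,O_j^-\subset[0,\infty)\times\R^d$ with $\theta(O_j^\pm)>0$, and numbers $\gamma_j>0$, $R_j\ge1$ with the following properties.
\begin{itemize}
\item[(i)] Each point of $O_j^\pm$ is earlier than each point of $W_j$, and the world line joining them has momentum of length at most $R_j$.
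\item[(ii)] The momenta of any two such lines, one from $O_j^+$ and one from $O_j^-$, differ by at least $\gamma_j$.
\end{itemize}
If $\Lambda<\infty$, one can take $R_j=K\Lambda+1$. If $\Lambda=\infty$, one can arrange that $\sup\{t:(t,x)\in O_j^\pm\}\to T$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $z\in\Omega_\Lambda$. The open backward cone of slope $\Lambda$ with vertex $z$ contains a point $z^+\in Z$, so it has positive $\theta$-measure. By Lemma~\ref{lem:lines} it also contains a point $z^-\in Z$ off the line through $z$ and $z^+$. Small neighbourhoods of $z$, $z^+$, $z^-$ satisfy (i) and (ii). Exhaust $\Omega_\Lambda$ by compact sets and cover each of them by finitely many such neighbourhoods of its points. If $\Lambda=\infty$, apply the same argument for the $n$th compact set inside the region $\{t<T+1/n\}$, which has positive $\theta$-measure.
\end{proof}

\section{Networks of particles}\label{sec:networks}

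\subsection{Balance at a node}

An \emph{edge} is a segment or a forward ray of a world line, carrying a constant mass $m>0$. A \emph{network} is a countable family of edges, and their endpoints are its \emph{nodes}. At a node $z$ form the signed measure in momentum space
\[
  \nu_z=\sum_{\text{arriving edges}}m\,\delta_p-\sum_{\text{departing edges}}m\,\delta_p .
\]
An edge from $z_1$ to $z_2$ contributes $-m\psi(p)\bigl(\zeta(z_2)-\zeta(z_1)\bigr)$ to \eqref{eq:production}. So, whenever the sums converge absolutely, a network contributes
\begin{equation}\label{eq:nodes}
  -\sum_z\nu_z(\psi)\,\delta_z
\end{equation}
to the production of $\psi$.

We treat the conservative and the $\cS$-dissipative case together by setting
\[
  \|\nu\|=|\nu(1)|+|\nu(p)|+
  \begin{cases}
    |\nu(H)| & \text{in the conservative case},\\[2pt]
    \sup_{S\in\cS}\max\{-\nu(S),0\} & \text{in the $\cS$-dissipative case}.
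  \end{cases}
\]
This functional is subadditive and positively homogeneous. A node is \emph{balanced} if $\|\nu_z\|=0$.

The next lemma says that particles arriving with different momenta can absorb a small error of any kind.

\begin{lemma}\label{lem:closing}
Let $R\ge1$ and $c(R)=(8K^2R^2)^{-1}$. Let $\mu\ge0$ be a finite measure on $\{|p|\le R\}$ and $\nu$ a signed measure with $\|\nu\|\le c(R)\Var\mu$. Then there is a measure $\lambda\ge0$, consisting of at most two atoms in $\{|p|\le4KR\}$, such that
\[
  \|\mu+\nu-\lambda\|=0,\qquad\lambda(1)\le2\mu(1).
\]
\end{lemma}

\begin{proof}
We may assume that $M_0=\mu(1)>0$. Put $\bar p=\mu(p)/M_0$. Since $\Var\mu\le R^2M_0$, we have $\|\nu\|\le M_0/2$. Define
\[
  M=M_0+\nu(1),\qquad q=\bigl(M_0\bar p+\nu(p)\bigr)/M .
\]
Then $M_0/2\le M\le2M_0$ and $M|q-\bar p|\le R\|\nu\|$. In particular $|q|\le2R$. For any $S\in\cS_K$ it follows that
\[
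  |MS(q)-M_0S(\bar p)|\le3KR^2\|\nu\|,
\]
while uniform convexity gives $\mu(S)\ge M_0S(\bar p)+\Var\mu/(2K)$. Hence, for $S=H$ in the conservative case and for all $S\in\cS$ in the dissipative case,
\[
  (\mu+\nu)(S)-MS(q)\ge\frac{\Var\mu}{2K}-4KR^2\|\nu\|\ge0 .
\]
In the dissipative case take $\lambda=M\delta_q$.

In the conservative case take $\lambda=\frac M2(\delta_{q+re}+\delta_{q-re})$ with a unit vector $e$. By continuity there is $r\ge0$ for which $\lambda(H)=(\mu+\nu)(H)$. The right-hand side is at most $2KR^2M$ and the left-hand side is at least $Mr^2/(2K)$. So $r\le2KR$.
\end{proof}

In applications, $\lambda$ represents one or two rays issued from the node.

\subsection{Removal of small errors}

Fix the objects of Lemma~\ref{lem:cover} and write $\Omega=\Omega_\Lambda$. The numbers $R_j$ may be increased. We now show that a supply of unspent collisions in the sets $O_j^\pm$ can balance all nodes in $\Omega$. It is essential that the size of the errors that can be removed depends only on lower bounds for this supply, and not on the positions of the nodes.

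\begin{proposition}\label{prop:supply}
For any numbers $b_j>0$ there is a continuous function $w\colon\Omega\to[1,\infty)$ with the following property. Suppose we are given
\begin{itemize}
\item[(a)] countably many points $z\in\Omega$ with signed measures $\nu_z$ such that $\sum_zw(z)\|\nu_z\|\le1$;
\item[(b)] for each $j$ and each sign, countably many points $y\in O_j^\pm$ with measures $\mu_y\ge0$ on $\{|p|\le R_j\}$ such that
\[
  \sum_y\Var\mu_y\ge b_j,\qquad\sum_y\mu_y(1)\le m_j<\infty .
\]
\end{itemize}
Then one can add countably many edges, starting at the given points, so that every node is balanced when the measures in (a) and (b) are counted as arriving there. The new edges fall into groups indexed by $j$. The $j$th group has total mass at most $10m_j$ and momenta of length at most $4KR_j$.
\end{proposition}

\begin{proof}
Put
\[
  c_j=c(R_j),\qquad A_j=\frac2{c_j\gamma_j^2},\qquad\kappa_j=\frac{c_jb_j}{3KR_j^2A_j}.
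\]
Let $j(z)$ be the least $j$ with $z\in W_j$. This function is locally bounded on $\Omega$, so there is a continuous $w\ge1$ with $w(z)\ge1/\kappa_{j(z)}$. Condition (a) then gives
\[
  d_j:=\sum_{j(z)=j}\|\nu_z\|\le\kappa_j .
\]

Fix $j$. For each sign, each point $y\in O_j^\pm$ of (b), and each point $z$ of (a) with $j(z)=j$, draw an edge from $y$ to $z$ with mass
\[
  A_j\|\nu_z\|\,\frac{\Var\mu_y}{\sum_{y'}\Var\mu_{y'}},
\]
where the sum runs over the points of (b) with the same index and sign.

At $z$, the new edges bring mass $A_j\|\nu_z\|$ from each of the two sets $O_j^\pm$. The momenta in the two families are at least $\gamma_j$ apart. So the measure $\mu$ that they bring satisfies
\[
  \Var\mu\ge\tfrac12A_j\|\nu_z\|\gamma_j^2=\|\nu_z\|/c_j .
\]
By Lemma~\ref{lem:closing}, at most two rays issued from $z$ balance $\mu+\nu_z$.

At $y$, the new edges carry away a measure $\sigma_y$ on $\{|p|\le R_j\}$ of mass at most $A_jd_j\Var\mu_y/b_j$. Therefore
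\[
  \|-\sigma_y\|\le3KR_j^2\,\sigma_y(1)\le c_j\Var\mu_y .
\]
By Lemma~\ref{lem:closing} again, at most two rays balance $\mu_y-\sigma_y$. If one point plays several of these roles, it is balanced by subadditivity.

Finally, $\sigma_y(1)\le c_j\Var\mu_y\le\mu_y(1)$. So the segments have total mass at most $2m_j$, the rays from the points $z$ at most $4m_j$, and the rays from the points $y$ at most $4m_j$.
\end{proof}

Given $0<\eps\le1/2$, we shall always choose the numbers $m_j>0$ so that
\begin{equation}\label{eq:masses}
  \sum_jm_jR_j^3\le\eps .
\end{equation}
The added edges then satisfy $\sum m(1+|p|^3)\le C(K)\,\eps$. In particular, \eqref{eq:nodes} converges absolutely for them, and they disappear in the limit $\eps\to0$.

\section{Existence of global weak solutions}\label{sec:existence}

In this section $\theta$, $Z$ and $T$ refer to the free flow.

\begin{theorem}[global existence]\label{thm:existence}
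Let $d\ge1$ and $H\in\cS_K$. Let $\rho_0$ be a probability measure on $\R^d$ and $p_0\in L^2(\rho_0)$. Then \eqref{eq:euler} has a conservative weak solution with data $(\rho_0,p_0)$, defined for all $t\ge0$. It also has an $\cS_K$-dissipative weak solution with these data.

In both cases the solution can be chosen equal to the free flow for $t<T$, and arbitrarily close to it for all times in the weak topology of measures in $(t,x,p)$. If $p_0$ is bounded, the solution can moreover be chosen to have bounded momenta and to equal the free flow outside $\Omega_{\Lambda'}$ for some finite $\Lambda'$.
\end{theorem}

\begin{proof}
If $Z$ is empty, the free flow is the required solution. Suppose that it is not. Take $\Lambda=\infty$ in general, and a finite $\Lambda>\operatorname{ess\,sup}|v(p_0)|$ when $p_0$ is bounded. Write $\Omega=\Omega_\Lambda$ and fix $0<\eps\le1/2$.

\medskip\noindent\emph{Step 1. Entrance times.}
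Almost every particle $a=(x,p)$ has speed less than $\Lambda$. Once it is in $\overline\Omega$, it is in $\Omega$ at all later times. Hence there is a finite time $\sigma(a)\ge T$, a Borel function of $a$, such that $(t,X_t(a))$ lies outside $\overline\Omega$ for $t<\sigma(a)$ and in $\Omega$ for $t>\sigma(a)$. It follows that the free flow gives no mass to $\partial\Omega$. Since $Z\subset\overline\Omega$, the measure $\theta$ is carried by $\Omega$. In other words, the free flow has a single stream outside $\Omega$.

\medskip\noindent\emph{Step 2. Reserves.}
Apply Lemma~\ref{lem:cover}. For each $j$ and each sign we have $\theta(O_j^\pm\cap\Omega)>0$. So there are a time $s=s_j^\pm$ and a compact set $\Gamma=\Gamma_j^\pm\subset\R^d$ such that $\{s\}\times\Gamma\subset O_j^\pm\cap\Omega$ and
\[
  \beta_j^\pm:=\int_\Gamma\Var\bigl(\pi_{s,x}|_{\{|p|\le R_j-1\}}\bigr)\,\rho_s(\diff x)>0 .
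\]
Here we increase $R_j$ if necessary. When $\Lambda$ is finite, the value $R_j=K\Lambda+1$ already suffices.

Choose $m_j$ as in \eqref{eq:masses}. From every particle of the compact set
\[
  E_j^\pm=\{a=(x,p):|p|\le R_j-1,\ X_s(a)\in\Gamma\}
\]
set aside the fraction $m_j$ of its mass. We call this the \emph{reserve} $(j,\pm)$. The fractions add up to at most $2\eps\le1$, and the remaining mass is called the \emph{bulk}. Put $b_j=\frac12m_j\min\beta_j^\pm$ and let $w$ be given by Proposition~\ref{prop:supply}. From now on $w$ is fixed.

\medskip\noindent\emph{Step 3. Broken lines.}
Each particle follows its free trajectory until the time $\sigma(a)$. After that it follows a broken line with nodes $z_k=(t_k,x_k)\in\Omega$, where
\[
  t_0>t_1>t_2>\cdots,\qquad t_k\downarrow\sigma(a).
\]
Let $q_k$ be the momentum on the edge that leaves $z_k$. A bulk particle leaves $z_0$ along a ray. A reserve particle stops at $z_0$, and the terms involving $q_0$ below are omitted for it. We require that
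\begin{equation}\label{eq:broken}
  |x_k-X_{t_k}(a)|\le2^{-k}\eps,\qquad|q_k-p|\le2^{-k}\eps,\qquad
  \sum_kw(z_k)\,\|\delta_{q_{k+1}}-\delta_{q_k}\|\le1 .
\end{equation}

For a bulk particle, choose rational times $t_k$ first. For $k\ge1$ we have
\[
  |q_k-p|\le K\,\frac{|x_k-X_{t_k}(a)|+|x_{k-1}-X_{t_{k-1}}(a)|}{t_{k-1}-t_k},
\]
and $\|\delta_q-\delta_{q'}\|\le C(K)(1+|p|)\,|q-q'|$ whenever $q$ and $q'$ are within distance $1$ of $p$. Also, $w$ is bounded near each point $(t_k,X_{t_k}(a))$. So \eqref{eq:broken} holds if each $x_k$ is a rational point close enough to $X_{t_k}(a)$, and $q_0$ is a rational vector close enough to $p$. Taking the first suitable element in a fixed enumeration makes all these choices Borel in $a$.

For the reserve $(j,\pm)$ the last node is chosen by a common rule. Put $t_0=s$, and let $x_0$ be a point of the lattice $\eta\mathbb Z^d$ nearest to $X_s(a)$, selected as a Borel function of $X_s(a)$. Since $E_j^\pm$ is compact, there is one rational time $t_1<s$ such that the points $(t_1,X_{t_1}(a))$, $a\in E_j^\pm$, form a compact subset of $\Omega$. Hence a single small $\eta$ serves for all $a\in E_j^\pm$. It places $z_0$ in $O_j^\pm\cap\Omega$ and, with the earlier nodes chosen as for the bulk, it gives \eqref{eq:broken}. We can also make $|q_1-p|$ uniformly as small as we wish.

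Let $\mu_y$ be the distribution of momenta of the reserve that stops at the node $y$. It is supported in $\{|p|\le R_j\}$, and $\sum_y\mu_y(1)\le m_j$. Particles with the same free position $X_s(a)$ stop at the same node. If they arrived with their original momenta $p$, superadditivity would give $\sum_y\Var\mu_y\ge m_j\beta_j^\pm$. By (V), we can therefore ensure that
\[
  \sum_y\Var\mu_y\ge b_j .
\]

\medskip\noindent\emph{Step 4. Balance.}
All nodes belong to a countable set, and so do the momenta of the rays. Thus the broken lines form a network, in which the mass of an edge is the total mass of the particles that use it. Let $\nu_z$ be the arriving minus the departing measure at $z$, not counting the reserves that stop there. Integrating the last inequality of \eqref{eq:broken} over all particles gives
\[
  \sum_zw(z)\|\nu_z\|\le1 .
\]

As $t\downarrow\sigma(a)$, the position and momentum on a broken line tend to those of the free particle. So nothing is produced at the entrance point, even if $\sigma(a)=0$. For $\psi=1$, $\psi=p$ and $\psi\in\cS_K$, the sum $\sum_k|\psi(q_{k+1})-\psi(q_k)|$ is at most $C(1+|p|)$, which is integrable. By Fubini's theorem, the production of $\psi$ by all our trajectories is
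\[
  -\sum_z\nu_z(\psi)\,\delta_z-\sum_{j,\pm}\sum_y\mu_y(\psi)\,\delta_y .
\]
Add the edges of Proposition~\ref{prop:supply}, and call the resulting family $f^\eps$. All its nodes are balanced. So $D_1=0$ and $D_p=0$, and either $D_H=0$ or $D_S\le0$ for all $S\in\cS_K$, according to the case considered.

\medskip\noindent\emph{Step 5. Conclusion.}
The momentum on a broken line differs from $p$ by at most $1$. So the second moments are bounded, and a fast particle still spends a time $O(1/|p|)$ in any given ball. Together with \eqref{eq:masses}, this gives the integrability required of a multistream flow.

The flow $f^\eps$ is the sum of the free flow restricted to the complement of $\Omega$ and of a measure carried by countably many world lines. The first part has a single stream by Step~1. By Lemma~\ref{lem:lines}, $f^\eps$ is a weak solution.

It equals the free flow for $t<T$, and it tends to the free flow as $\eps\to0$ by \eqref{eq:masses} and \eqref{eq:broken}. If $\Lambda$ is finite, all momenta are at most $4K(K\Lambda+1)$. Since every edge starts in $\Omega$, all edges stay in $\Omega_{\Lambda'}$ with $\Lambda'=4K^2(K\Lambda+1)+1$.
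\end{proof}

If $p_0$ is Lipschitz, for instance if it is the gradient of a $C^{1,1}$ function, the solution agrees with the classical one at least until the characteristics first meet. If $Z$ is not empty, the solutions $f^\eps$ converge to a flow that is not a weak solution. Hence there are infinitely many solutions of each kind.

\section{Approximation of multistream flows}\label{sec:density}

The solutions just constructed stay close to the free flow, in which streams pass through each other. One may prefer solutions that stay close to a flow in which they interact. For example, take finite systems of sticky particles whose initial distributions have uniformly bounded support in phase space and converge to $f_0$. The conditions $D_1=0$, $D_p=0$, $D_H\le0$ are linear in $f$, so any weak limit of these systems is an $\{H\}$-dissipative multistream flow. It need not be a weak solution. The next theorem shows that it is always a limit of weak solutions with the exact data.

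\begin{theorem}[density of weak solutions]\label{thm:density}
Let $H(p)=|p|^2/2$. Let $f$ be a conservative or $\{H\}$-dissipative multistream flow with data $(\rho_0,p_0)$. Suppose that $f_t$ is supported in $\{|p|\le R,\ |x|\le R(1+t)\}$ for some $R$. Then there are weak solutions $f^\eps$ with the same data, conservative or $\{H\}$-dissipative respectively, that coincide with $f$ before its first overlap time and satisfy
\[
  \lim_{\eps\to0}\iint\Phi\,\diff f^\eps_t\,\diff t=\iint\Phi\,\diff f_t\,\diff t
\]
for every continuous $\Phi(t,x,p)$ that has bounded support in $(t,x)$ and is $O(1+|p|^3)$.
\end{theorem}

\begin{proof}
Now $\theta$, $Z$ and $T$ refer to $f$. We may assume that $Z$ is not empty, and we take $\Lambda=\infty$, so that $\Omega=\{t>T\}$. Throughout the proof, $\psi$ stands for one of the functions $1,p_1,\dots,p_d,H$.

The distribution $-D_H$ is a nonnegative measure, which is zero in the conservative case. Put $\omega^H=-D_H$ and $\omega^\psi=0$ for the other $\psi$. There is a set $\cT$ of times, of full measure, such that for $s<t$ in $\cT$ and $\zeta\in C^1(\R^d)$
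\begin{equation}\label{eq:balance}
  \int\psi\zeta\,\diff(f_t-f_s)
  =\int_s^t\!\!\int\psi\,p\cdot\nabla\zeta\,\diff f_r\,\diff r-\int_{(s,t]\times\R^d}\zeta\,\diff\omega^\psi .
\end{equation}

\medskip\noindent\emph{Step 1. Choice of the weight.}
Apply Lemma~\ref{lem:cover}, with $R_j\ge R+1$. Choose times $s_j^\pm\in\cT$, larger than $T$, and compact sets $\Gamma_j^\pm$ with $\{s_j^\pm\}\times\Gamma_j^\pm\subset O_j^\pm$ and
\[
  \beta_j^\pm:=\int_{\Gamma_j^\pm}\Var\pi_{s,x}\,\rho_s(\diff x)>0,\qquad s=s_j^\pm .
\]
Choose $m_j$ as in \eqref{eq:masses}, put $b_j=\frac12m_j\min\beta_j^\pm$, and fix the function $w$ of Proposition~\ref{prop:supply}.

Since $s_j^\pm\to T$, there is a sequence $u_0>u_1>\cdots$ in $\cT$ that tends to $T$, contains all the $s_j^\p m$, and has $u_0>T+1/\eps$. Let $w_n$ be the maximum of $w$ over the set
\[
  u_{n+1}\le t\le u_n,\qquad|x|\le R(2+u_0)+2 ,
\]
which will contain all nodes in this time interval. We first build a network whose errors are small with respect to these weights.

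\medskip\noindent\emph{Step 2. Smoothing and discretization of time.}
Let $\chi$ be a smooth probability density supported in the unit ball. Choose a sequence $\eps>\delta_0>\delta_1>\cdots$ that tends to zero, and let $\delta(t)$ be linear on each $[u_{n+1},u_n]$, with $\delta(u_n)=\delta_n$. Taking the $\delta_n$ small enough, we can make the slopes of $\delta$, and their jumps, smaller than any prescribed positive sequence. We require that the slopes be at most $\eps$, and that the $\delta(s_j^\pm)$-neighbourhood of $\Gamma_j^\pm$ be compactly contained in the section of $O_j^\pm$ at time $s_j^\pm$.

Subdivide each $[u_{n+1},u_n]$ by finitely many points of $\cT$. On an interval $[s,t]$ of the subdivision, of length $\tau\le1$, let particles move along the segments
\begin{equation}\label{eq:segments}
  r\longmapsto x+(r-t)p+\delta(r)\xi,\qquad(x,p,\xi)\sim f_t\otimes\chi(\xi)\,\diff\xi .
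\end{equation}
Their momenta are $p+\delta'\xi$. Put
\[
  e_{s,t}=\tau^2+\int_s^t\|f_r-f_t\|_*\,\diff r ,
\]
where $\|\cdot\|_*$ is the norm dual to the bounded Lipschitz norm.

The sum of the $e_{s,t}$ over $[u_{n+1},u_n]$ can be made arbitrarily small. Indeed, $r\mapsto f_r$ is a measurable map into a compact metric space, so translations of it are continuous in $L^1$. Use a uniform grid of small spacing and average over its offset. Almost every offset gives a grid contained in $\cT$, and the two incomplete intervals contribute at most a constant times the spacing.

We now compare arrivals and departures at the time $s$. Ignore the variable $\xi$ at first, and define signed measures $h^\psi$ on $\R^d$ by
\[
  \langle h^\psi,\zeta\rangle
  =\int\psi\,\zeta(x)\,\diff f_s-\int\psi\,\zeta(x-\tau p)\,\diff f_t-\int_{(s,t]\times\R^d}\zeta\,\diff\omega^\psi .
\]
Taylor's formula and \eqref{eq:balance} give
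\[
  \langle h^\psi,\zeta\rangle
  =\int_s^t\!\!\int\psi\,p\cdot\nabla\zeta\,\diff(f_t-f_r)\,\diff r+O\bigl(\tau^2\|\zeta\|_{C^2}\bigr),
\]
and therefore
\begin{equation}\label{eq:weakerror}
  |\langle h^\psi,\zeta\rangle|\le C\,\|\zeta\|_{C^2}\,e_{s,t}.
\end{equation}
Here and below $C$ depends only on $R$, $d$ and $\chi$.

Next take $\xi$ into account, assuming that $s$ is not one of the $u_n$. Because $H$ is quadratic, $\psi(p+\delta'\xi)-\psi(p)$ is an affine function of $p$ whose coefficients are polynomials in $\delta'\xi$. Consider the spatial distribution of the amount of $\psi$ that arrives at time $s$, minus the amount that departs. It is a sum of convolutions of the measures $h^{\psi'}$ with smooth kernels of scale $\delta(s)$. For $\psi=H$ there is one more term, a nonnegative measure of mass $\omega^H((s,t]\times\R^d)$. Convolution with such a kernel maps a function bounded by $1$ to one with $C^2$ norm at most $C\delta(s)^{-2}$. By \eqref{eq:weakerror}, the sum of convolutions has total variation at most
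\[
  C\,\delta(s)^{-2}e_{s,t}.
\]
If $s=u_n$, the jump of $\delta'$ adds an error of total variation at most $C$ times the size of the jump.

Choose the $\delta_n$ first and the subdivisions afterwards. We can then arrange that the sum of all these errors, each multiplied by the weight $w_n$ of every interval $[u_{n+1},u_n]$ that contains its time, is at most $1/2$. We also arrange that $\sum e_{s,t}\le\eps$.

\medskip\noindent\emph{Step 3. Discretization of space.}
At each time of the subdivision, move all endpoints of the segments \eqref{eq:segments} to nearest points of a fine lattice. The mesh depends on the time, is at most $\eps$, and tends to zero as $t\downarrow T$. Prolong the edges that arrive at time $u_0$ as rays. This gives a network $g$.

Collecting a measure at lattice points does not increase its total variation. The momenta on each time interval change as little as we wish if the meshes are small enough. So we may assume that all momenta are at most $R+1$ and that
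\begin{equation}\label{eq:gerrors}
  \sum_zw(z)\|\nu_z\|\le1 .
\end{equation}
The nonnegative term in the energy balance does not affect $\|\nu_z\|$ in the dissipative case, and it is absent in the conservative case. Since $\omega^H$ is finite on $\{t\le u_0\}$, we also have $\sum_z|\nu_z(\psi)|<\infty$.

At the time $s=s_j^\pm$, the particles with $x\in\Gamma_j^\pm$ arrive at nodes in $O_j^\pm$, provided the mesh is small. For each fixed $\xi$, their momenta before the rounding are translated by one and the same vector. By superadditivity and (V), the measures arriving at these nodes have variances that add up to at least $\beta_j^\pm/2$.

Let $g_j^\pm$ be the network $g$ cut at the time $s_j^\pm$ in the following way. Edges that arrive in $O_j^\pm$ at this time stop there, and the other edges that arrive at this time are prolonged as rays. Put
\[
  \tilde g=\Bigl(1-2\sum_jm_j\Bigr)g+\sum_jm_j\,(g_j^++g_j^-).
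\]
The stopped edges provide the measures in condition (b) of Proposition~\ref{prop:supply}. Apart from them, the error of $\tilde g$ at each node is a multiple of that of $g$ by a factor in $[0,1]$. So \eqref{eq:gerrors} gives condition (a). Add the edges of Proposition~\ref{prop:supply} to $\tilde g$.

\medskip\noindent\emph{Step 4. Gluing.}
Let $f^\eps$ equal $f$ for $t\le T$ and the network just built for $t>T$. To compute its productions, apply the balance law of $f$ on $[0,u_n]$ and formula \eqref{eq:nodes} for $g$ on $[u_n,\infty)$. The two boundary terms at $u_n$ involve $f_{u_n}$ and the distribution of the edges arriving at that time. By construction their difference tends to zero as $n\to\infty$. The same holds for each $g_j^\pm$, and the added edges start at times later than $T$. Hence the production of $\psi$ by $f^\eps$ equals $-\omega^\psi$ restricted to $\{t\le T\}$, plus the sum \eqref{eq:nodes} over all nodes.

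All nodes are balanced, so $f^\eps$ is a multistream flow of the same kind as $f$. It has a single stream for $t<T$ by the definition of $T$, and it is carried by countably many world lines for $t>T$. By Lemma~\ref{lem:lines} it is a weak solution.

Finally, $g$ has uniformly bounded momenta. On $(T,u_0)$ it tends to $f$ as $\eps\to0$, because $\sum e_{s,t}$, the function $\delta$, its slopes and the rounding errors all tend to zero. The remaining edges have total mass and cubic moment $O(\eps)$ by \eqref{eq:masses}. This proves the stated convergence.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

A classical flow of free particles can always be continued beyond its shocks as an extremal of the action, with local conservation of mass, momentum and energy. By Theorem~\ref{thm:density}, however, these laws select very little: for quadratic $H$ and bounded flows, the requirement of a single stream disappears when one passes to the weak closure. In this respect the conservation laws behave quite differently from the viscous regularization of \cite{Bog,KS}, which singles out one velocity at each point but gives up the balance of momentum. We end with three questions that our method does not settle.

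The first concerns entropies. Theorem~\ref{thm:existence} gives $D_S\le0$ for all $S\in\cS_K$, with $K$ as large as we like, but the solution depends on $K$. Is there always a weak solution with $D_S\le0$ for every convex $S$? This condition forces the momenta that leave a collision to lie in the convex hull of those that enter it, and the edges of Proposition~\ref{prop:supply} need not respect that restriction. The still stronger requirement of stickiness cannot be met in general, by \cite{BN}.

Secondly, the proof of Theorem~\ref{thm:density} uses Galilean invariance when it changes the smoothing scale. We do not know whether the theorem holds for a general convex Hamiltonian.

Finally, the cosmological problem involves self-gravitation. The equations in phase space are then no longer linear, and point masses have infinite potential energy when $d\ge2$. It would be interesting to know whether a similar cascade, built from extended particles, gives global weak solutions of the pressureless Euler--Poisson system.

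\end{document}
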